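\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Pd}{\operatorname{pd}\nolimits}
\newcommand{\depth}{\operatorname{depth}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\p}{\operatorname{p}\nolimits}
\newcommand{\q}{\operatorname{q}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pr}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Vanishing gaps and reducible complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

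\begin{abstract}
We simplify the proof of Bergh's theorems on the vanishing of $\Ext$
and $\Tor$ for modules with reducible complexity. Both follow from one
observation: a reduction step fixes the left end of a long maximal
vanishing interval, and moves the right end by a prescribed amount.
\end{abstract}

\maketitle

\section{Introduction}

For a module of finite complete intersection dimension \cite{AGP} over
a local ring, the vanishing of enough consecutive (co)homology groups
of high degree forces all the later ones to vanish; see \cite{ArY} and
\cite{Jor}. In \cite{Be1} Bergh extended this to the modules with
\emph{reducible complexity}. Such a module $M$ is joined to a module of
finite projective dimension by a chain $M=K_0,K_1,\dots,K_c$, in which
each $K_i$ is an extension of a syzygy of $K_{i-1}$ by $K_{i-1}$. His
main results, \cite[Theorems 3.1 and 3.3]{Be1}, say how many vanishing
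groups suffice, and they determine the last nonvanishing degree for
$\Ext$ and bound it for $\Tor$.

The known proof runs through the chain twice. On the way out, a
vanishing interval is passed from $M$ to $K_c$. On the way back, one
shows at each step that the (co)homology of $K_{i-1}$ is eventually
periodic, checks that the vanishing interval covers a period, and then
compares the last nonvanishing degrees of $K_{i-1}$ and $K_i$. In
\cite{Be1} the way back is summarized in an equality of these two
degrees. The periodicity argument is written out in
\cite[Proposition 2.3]{Be2}. It is also the method of
\cite[Theorem 3.2]{Be3} for triangulated categories, and of the recent
\cite[Theorem 5.6]{AHT}, which starts from eventual vanishing and
includes the comparison of degrees.

Here we show that the way back is unnecessary. Enlarge the given
interval to a \emph{maximal} one. Maximality is preserved on the way
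out, so both ends of the interval can be read off from $K_c$. The
earlier proof is already short, and we keep its first half; the
periodicity argument and the separate comparison of degrees are
replaced by one look at each end of the interval. Vanishing intervals
bounded by nonzero groups were considered, under the name of gaps, by
Huneke and Jorgensen \cite[Section 3]{HuJ}, and we borrow their term.

Only textbook results are quoted in the proofs. We also obtain the
formula for projective dimension in \cite[Corollary 3.2]{Be1} without
the pushout construction of \cite[Lemma 2.3]{Be1}, and we prove the
lower bound for $\Tor$ that is omitted in the setting of
\cite[Section 4]{Be1}.

\section{Reductions and gaps}

All rings are commutative, Noetherian and local, and all modules are
finitely generated. We work over a ring $(A,\m,k)$ and fix a nonzero
$A$-module $N$. For a module $X$, put
$$\p^A(X,N)=\sup\{j\mid \Ext_A^j(X,N)\neq 0\},\qquad
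\q^A(X,N)=\sup\{j\mid \Tor^A_j(X,N)\neq 0\}.$$
The Betti numbers of $X$ are $\beta_j(X)=\dim_k\Ext_A^j(X,k)$. Its
\emph{complexity} $\cx X$ is the least integer $s\geq 0$ with
$\beta_j(X)=O(j^{s-1})$, or $\infty$ if there is none. We write
$\Omega_A^n(X)$ for an $n$th syzygy of $X$, with $\Omega_A^0(X)=X$. In
the next definition, which is \cite[Definition 2.1]{Be1} with the
induction unwound, syzygies come from minimal free resolutions.
Elsewhere minimality of syzygies plays no role.

\begin{definition}\label{def:red}
A nonzero module $M$ of finite complexity has \emph{reducible
complexity} if there are modules $M=K_0,\dots,K_c$, with $c\geq 0$,
integers $n_i\geq 0$ and exact sequences
\begin{equation*}\label{chain}
0\to K_{i-1}\to K_i\to\Omega_A^{n_i}(K_{i-1})\to 0
\qquad (1\leq i\leq c) \tag{$\dagger$}
\end{equation*}
such that $\cx K_i<\cx K_{i-1}$, $\depth K_i=\depth M$ and
$\Pd K_c<\infty$.
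\end{definition}

The $i$th sequence represents an element $\eta_i$ of
$\Ext_A^{n_i+1}(K_{i-1},K_{i-1})$, so that $n_i=|\eta_i|-1$ in the
notation of \cite{Be1}.

To treat cohomology and homology together, let $T_j(X)$ stand either
for $\Ext_A^j(X,N)$ throughout or for $\Tor^A_j(X,N)$ throughout.

\begin{definition}\label{def:gap}
A \emph{gap} of $X$ is a maximal nonempty interval of positive integers
$j$ on which $T_j(X)=0$. We write it as $[a,b]$, with $b=\infty$ if it
is unbounded.
\end{definition}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:gap}
Let $0\to X\to K\to\Omega_A^n(X)\to 0$ be exact. If $[a,b]$ is a gap of
$X$ and $b-a\geq n$, then $[a,b-n]$ is a gap of $K$.
\end{lemma}

\begin{proof}
For $j\geq 1$ we have $T_j(\Omega_A^n(X))\simeq T_{j+n}(X)$, so there
is an exact sequence
$$T_{j-1}(K)\to T_{j-1}(X)\to T_{j+n}(X)\to T_j(K)\to T_j(X),$$
with the arrows reversed in the case of $\Tor$. In either case, a term
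between two zero terms is zero.

If $a\leq j\leq b-n$, then $T_{j+n}(X)=0=T_j(X)$, so $T_j(K)=0$.

If $a>1$, take $j=a$. As $T_{a-1}(X)\neq 0$ and $T_{a+n}(X)=0$, we get
$T_{a-1}(K)\neq 0$.

If $b<\infty$, take $j=b-n+1$. As $T_{b+1}(X)\neq 0$ and
$T_{b-n}(X)=0$, we get $T_{b-n+1}(K)\neq 0$.
\end{proof}

\begin{remark}
The first of these three steps is the one used in \cite{Be1} to pass a
vanishing interval from $K_{i-1}$ to $K_i$. For $b=\infty$ the lemma
amounts to the equality of last nonvanishing degrees used there. The
point is to allow finite $b$, so that eventual vanishing need not be
established beforehand.
\end{remark}

We also need two classical facts. The lower bound in the second is
quoted in \cite{Be1} from \cite[Remark 8]{ChI}; we include a direct
proof.

\begin{lemma}\label{lem:classical}
Let $X$ be a nonzero module.
\begin{enumerate}
\item[(i)] If $[a,\infty]$ is a gap of $X$, then $T_{a-1}(X)\neq 0$.
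\item[(ii)] If $\Pd X=d<\infty$, then $\p^A(X,N)=d$ and
$d-\depth N\leq\q^A(X,N)\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $a>1$ this is maximality. For $a=1$ it suffices to know that
some $T_j(X)$ is nonzero. Now $X\otimes_AN\neq 0$ by Nakayama's Lemma.
By Rees's theorem \cite[Theorems 16.6 and 16.7]{Mat}, we have
$\Ext_A^g(X,N)\neq 0$ when $g$ is the length of a maximal $N$-regular
sequence in the annihilator of $X$.

(ii) Clearly $T_j(X)=0$ for $j>d$. The last map $F_d\to F_{d-1}$ of the
minimal free resolution of $X$ (where $F_{-1}=0$) has entries in $\m$.
Hence $\Ext_A^d(X,N)$ maps onto $\Hom_A(F_d,N/\m N)\neq 0$, and
$\Tor^A_d(X,N)$ contains $F_d\otimes_A(0:_N\m)$. This proves the
equality, and also the lower bound when $\depth N=0$. If $\depth N>0$,
choose an $N$-regular element $x\in\m$. The sequence
$0\to N\xrightarrow{x}N\to N/xN\to 0$ gives
$\q^A(X,N)\geq\q^A(X,N/xN)-1$, and the lower bound follows by induction
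on $\depth N$.
\end{proof}

\section{Vanishing theorems}

We now apply Lemma \ref{lem:gap} along a chain of reductions.

\begin{assumption}
In this section $M$ is a nonzero module with reducible complexity, and
sequences \eqref{chain} as in Definition \ref{def:red} are fixed. We
put
$$d=\depth A-\depth M,\qquad
w=n_1+\cdots+n_c=|\eta_1|+\cdots+|\eta_c|-c.$$
\end{assumption}

The module $K_c$ contains $M$ and is therefore nonzero. The
Auslander--Buchsbaum formula gives $\Pd K_c=d$; in particular
$d\geq 0$. The two cases of the next result are
\cite[Theorem 3.1]{Be1} and \cite[Theorem 3.3]{Be1}.

\begin{theorem}\label{thm:main}
For each of the choices $T_j=\Ext_A^j(-,N)$ and $T_j=\Tor^A_j(-,N)$,
the three conditions below are equivalent.
\begin{enumerate}
\item[(i)] For some $t>d$, one has $T_j(M)=0$ whenever
$t\leq j\leq t+w$.
\item[(ii)] $T_j(M)=0$ for all $j\gg 0$.
\item[(iii)] In the case of $\Ext$, one has $\p^A(M,N)=d$. In the case
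of $\Tor$, one has $d-\depth N\leq\q^A(M,N)\leq d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Evidently (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). Assume (i), and
let $[a,b]$ be the gap of $M$ containing $[t,t+w]$. Since $b-a\geq w$,
Lemma \ref{lem:gap} applies to each sequence \eqref{chain} in turn, and
$[a,b-w]$ is a gap of $K_c$. It contains $t>\Pd K_c$, so $b=\infty$.
By Lemma \ref{lem:classical}(i), the last nonvanishing degree is then
$a-1$ for both $M$ and $K_c$. Lemma \ref{lem:classical}(ii), applied to
$K_c$, gives (iii).
\end{proof}

The companion result \cite[Corollary 3.2]{Be1} concerns $N=M$. As in
\cite{Be1}, the issue is to show that $\eta_1$ is not nilpotent. There,
and in \cite[Proposition 3.1]{Be2}, this is done by means of exact
sequences relating the pushout modules of the powers of $\eta_1$. A
count of dimensions is enough.

\begin{corollary}\label{cor:self}
The projective dimension of $M$ equals $\p^A(M,M)$.
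\end{corollary}

\begin{proof}
If $\Pd M<\infty$, both numbers are $d$. Suppose that $\Pd M=\infty$,
so that $c\geq 1$, and that $\p^A(M,M)<\infty$. Put $e=|\eta_1|\geq 1$
and choose $r\geq 1$ with $\eta_1^r=0$. In the exact sequence
$$\Ext_A^j(K_1,k)\to\Ext_A^j(M,k)\to\Ext_A^{j+e}(M,k),$$
the second map is a connecting homomorphism, and hence is the Yoneda
product with $\eta_1$ up to sign \cite[Theorem III.9.1]{Mac}. Its
kernel has dimension at most $\beta_j(K_1)$. The composite of $r$
successive such maps is zero, and the nullity of a composite is at most
the sum of the nullities. Therefore
$$\beta_j(M)\leq\beta_j(K_1)+\beta_{j+e}(K_1)+\cdots
+\beta_{j+(r-1)e}(K_1)$$
for all $j$. This gives $\cx M\leq\cx K_1$, contrary to Definition
\ref{def:red}.
\end{proof}

\section{An extension}

The proof of Theorem \ref{thm:main} uses only the sequences
\eqref{chain} and the equality $\Pd K_c=d$. Moreover, Lemma
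\ref{lem:gap} depends only on which terms are zero, so it remains true
if $X$ and $\Omega_A^n(X)$ are replaced in the short exact sequence by
direct sums of one or more copies of themselves. Sequences of this kind
define the reducing projective dimension of Araya and Celikbas
\cite{ArC}. We may also allow a flat change of rings, as in
\cite[Section 4]{Be1}.

\begin{assumption}
The module $M$ is nonzero, with $d=\depth A-\depth M\geq 0$. There are
a flat local homomorphism $A\to R$ and exact sequences of $R$-modules
$$0\to K_{i-1}^{\oplus u_i}\to K_i\to
\Omega_R^{n_i}(K_{i-1})^{\oplus v_i}\to 0\qquad(1\leq i\leq c),$$
where $u_i,v_i\geq 1$, $n_i\geq 0$, $K_0=R\otimes_AM$ and
$\Pd_RK_c<\infty$. We put $w=n_1+\cdots+n_c$.
\end{assumption}

By \cite[Theorem 23.3]{Mat}, for a flat local homomorphism $A\to R$ and
a nonzero $A$-module $X$ one has
\begin{equation*}\label{flatdepth}
\depth_R(R\otimes_AX)=\depth_AX+\depth R/\m R. \tag{$\ddagger$}
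\end{equation*}
In \cite[Section 4]{Be1} the $i$th reduction is made over the $i$th
ring in a tower of flat local extensions of $A$, and preserves depth.
Extending scalars to the last ring $R$ gives sequences as above. The
equalities of depths persist by \eqref{flatdepth}, so
$d=\Pd_RK_c\geq 0$, and our assumption holds. The lower bound on
$\q^A(M,N)$ is dropped there, but the next result shows that it can be
kept.

\begin{theorem}\label{thm:flat}
Under the assumption of this section, Theorem \ref{thm:main} holds as
stated.
\end{theorem}

\begin{proof}
Localize $R$ and the given sequences at a prime $\pr$ minimal over
$\m R$. The map $A\to R_{\pr}$ is flat and local, so we may suppose
that $R/\m R$ is Artinian. By \eqref{flatdepth}, extension of scalars
then preserves the depths of $A$, $M$ and $N$. It also commutes with
$\Ext$ and $\Tor$, and detects their vanishing by faithful flatness.
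Hence we may suppose that $R=A$.

It remains to check that $\depth K_c=\depth M$, for then $\Pd K_c=d$
and the proof of Theorem \ref{thm:main} applies. This is known
\cite[Theorem 2.8]{AHT}, and we recall the reason. Put $s=\depth M$,
and suppose inductively that $\depth K_{i-1}=s$. Since
$s\leq\depth A$, every syzygy of $K_{i-1}$ has depth at least $s$ by
the depth lemma. Thus $\Ext_A^j(k,K_i)=0$ for $j<s$, while the nonzero
module $\Ext_A^s(k,K_{i-1})^{\oplus u_i}$ embeds in $\Ext_A^s(k,K_i)$.
So $\depth K_i=s$.
\end{proof}

\end{document}
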